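\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ZN}{\mathbb Z/N\mathbb Z}
\newcommand{\Ci}{\mathbb C_\infty}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Si}{\mathrm{Si}}
\newcommand{\rS}{\mathrm S}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
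\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sS}{\mathscr S}
\newcommand{\sW}{\mathscr W}
\newcommand{\sR}{\mathscr R}
\newcommand{\sP}{\mathscr P}
\newcommand{\sV}{\mathscr V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}

\title{Linear relations with constant coefficients among\\
cyclotomic multiple zeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
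We determine all $\overline{\mathbb F}_q$-linear relations among the cyclotomic multiple zeta values of $\Fq[\theta]$ of any given weight and level. This includes the alternating multiple zeta values. For a level $N$ prime to $q$, let $\cZ_w$ be the $\overline{\mathbb F}_q$-span of the values of weight $w$. We prove that
\[
 \sum_{w\geq0}(\dim\cZ_w)x^w=\frac{1-x^q}{F(x)}+\frac{Nx^q}{F(x)^2},
 \qquad F(x)=1-N(x+\cdots+x^{q-1})-x^q,
\]
and we give an explicit family spanning the relations. For $N>1$ the first relations occur in weight $2q$. The case $N=1$ is a theorem of Hu, Huang, Lai and Li.

At every level we also count the relations whose coefficients are polynomials in $\theta$ of bounded degree, and we determine the fixed relations with constant coefficients.

The proofs attach to the values of weight $w$ a vector bundle on the projective line, and compute its degree from truncated sums.
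\end{abstract}

\section{Introduction}
Throughout, $q$ is a power of a prime $p$, $k=\overline{\mathbb F}_q$, and $N$ is a positive integer prime to $p$. All congruences between integers are modulo $N$. A \emph{letter} is a pair $(s,i)$ consisting of an \emph{exponent} $s\in\bbZ_{\geq1}$ and a \emph{residue} $i\in\ZN$. A \emph{tuple} is a finite sequence of letters, possibly the empty sequence $\emptyset$. Its \emph{depth} is the number of letters, and its \emph{weight} $\wt$ is the sum of the exponents. Let $\sS_w$ be the $k$-vector space with basis the tuples of weight $w$, and let $\sS=\bigoplus_{w\geq 0}\sS_w$. Concatenation is written with commas, and every operation on tuples is extended multilinearly. The symbol $\one_C$ is $1$ if the condition $C$ holds and $0$ otherwise. We put
\[
 \nu=\frac{Nx}{1-x},\qquad F=1-N(x+\cdots+x^{q-1})-x^q=(1-x^q)(1-\nu)+Nx^q,
\]
so that $\sum_w(\dim\sS_w)x^w=1/(1-\nu)$, and we define integers $a_w,b_w$ by
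\begin{equation}\label{eq:ab}
 \sum_{w\geq0}a_wx^w=\frac{1-x^q}{F},\qquad \sum_{w\geq0}b_wx^w=\frac{Nx^q}{F^2}.
\end{equation}

\subsection{Classical cyclotomic multiple zeta values}
The classical multiple zeta values (MZVs) of level $N$ are the convergent series
\[
 \sum_{n_1>\cdots>n_r>0}\frac{\xi_1^{n_1}\cdots\xi_r^{n_r}}{n_1^{s_1}\cdots n_r^{s_r}},
\]
where the $\xi_j$ are complex $N$th roots of unity. Deligne and Goncharov \cite{DG2005} bounded the dimension of their $\mathbb Q$-span in each weight from above. The exact dimension is unknown in general, even for $N=1$.

Over a function field the question of linear relations has two versions, because the coefficients may be taken either in the function field or in its field of constants. This paper concerns the second version.

\subsection{Cyclotomic multiple zeta values in positive characteristic}
Write $K=\Fq(\theta)$ and $K_\infty=\Fq((1/\theta))$, and let $\Ci\supset k$ be the completion of an algebraic closure of $K_\infty$. For $d\geq0$ and $s\geq1$, let $\rS_d(s)=\sum f^{-s}$, the sum being over the monic $f\in\Fq[\theta]$ of degree $d$. Let $\mu_N\subset k$ be the group of $N$th roots of unity. The \emph{cyclotomic MZVs of level $N$} are
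\begin{equation}\label{eq:cyc}
 \sum_{d_1>\cdots>d_r\geq0}\xi_1^{d_1}\cdots\xi_r^{d_r}\,\rS_{d_1}(s_1)\cdots\rS_{d_r}(s_r),
 \qquad \xi_j\in\mu_N .
\end{equation}
They are Thakur's MZVs \cite{Thakur2004} when $N=1$, and Harada's alternating MZVs \cite{Harada2021} when $N=q-1$. Since $k$ has no non-trivial $p$th root of unity, the assumption $p\nmid N$ loses nothing.

For a tuple $\fs=((s_1,i_1),\ldots,(s_r,i_r))$ we set
\[
 \rS_{<d}(\fs)=\sum_{\substack{d>d_1>\cdots>d_r\geq0\\ d_j\equiv i_j}}\rS_{d_1}(s_1)\cdots\rS_{d_r}(s_r),
 \qquad \zeta(\fs)=\lim_{d\to\infty}\rS_{<d}(\fs)\in K_\infty,
\]
with $\rS_{<d}(\emptyset)=1$. The number \eqref{eq:cyc} equals $\sum_{i_1,\ldots,i_r}\xi_1^{i_1}\cdots\xi_r^{i_r}\zeta(\fs)$, and this Fourier transform is invertible over $\Fp(\mu_N)$. We may therefore work with the values $\zeta(\fs)$. Put $\cZ_w=\zeta(\sS_w)$.

Over the function field the dimension is known.

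\begin{theorem}[Im--Kim--Le--Ngo Dac--Pham \cite{IKLNP2}]\label{thm:known}
The cyclotomic MZVs of level $N$ and weight $w$ span a vector space of dimension $a_w$ over $\Fq(\mu_N)(\theta)$.
\end{theorem}

The case $N=1$ was proved independently in \cite{CCM2023} and \cite{IKLNP1}, and the case $N=q-1$ in \cite{IKLNP1}. As $K_\infty$ and $k(\theta)$ are linearly disjoint over $K$, the theorem gives
\begin{equation}\label{eq:rank}
 \dim_{k(\theta)}k(\theta)\cZ_w=a_w .
\end{equation}

For constant coefficients, Thakur \cite{Thakur2009} conjectured that his MZVs are linearly independent. Im, Kim and Ngo Dac \cite{IKN2026} proved this up to weight $2q$ and found a relation in weight $2q+1$. The problem at level one was then solved completely.

\begin{theorem}[Hu--Huang--Lai--Li \cite{HHLL2026}]\label{thm:HHLL}
For $N=1$, the dimensions of the $\Fq$-spans of the MZVs of weight $w\geq1$ have the generating function
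\[
 \frac{x(1-x^q)(1-2x+x^q)}{(1-2x+x^{q+1})^2},
\]
and all $\Fq$-linear relations come from an explicit family, the quadruple-carry relations.
\end{theorem}

A second proof was given by Hu \cite{Hu2026b}. To our knowledge, the corresponding problem has not been solved for any $N>1$.

\subsection{Main results}
The relations are easiest to write for Carlitz multiple polylogarithm values. Let $l_d=\prod_{j=1}^d(\theta-\theta^{q^j})$, with $l_0=1$. Define $\Si_{<d}(\fs)$ and $\Li(\fs)$ in the same way as $\rS_{<d}(\fs)$ and $\zeta(\fs)$, with $l_d^{-s}$ in place of $\rS_d(s)$. Lemma~\ref{lem:transfer} constructs an automorphism $T$ of $\sS_w$, defined over $\Fp$, such that $\zeta=\Li\circ T$.

The harmonic product $*$ on $\sS$ has unit $\emptyset$. For $\fs=((s,i),\fs')$ and $\ft=((t,j),\ft')$ it is given by
\[
 \fs*\ft=((s,i),\fs'*\ft)+((t,j),\fs*\ft')+\one_{i=j}\,((s+t,i),\fs'*\ft').
\]
If $\fh=(\fh',(s,i))$ and $\ft=((t,i),\ft')$ with the same residue $i$, put $\fh\boxplus\ft=(\fh',(s+t,i),\ft')$. In all other cases put $\fh\boxplus\ft=0$. Finally, let $\fg=\sum_{i\in\ZN}(q-1,i)\in\sS_{q-1}$.

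\begin{definition}\label{def:carry}
\begin{enumerate}
\item A \emph{symbol} $[\fh;i;\ft]$ consists of two tuples and a residue. Its \emph{head} is $\fh$, and its weight is $\wt(\fh)+\wt(\ft)+q$. Let $\sW_w$ be the $k$-vector space with basis the symbols of weight $w$. Define linear maps $\cL,\cJ,\cH\colon\sW_w\to\sS_w$ by
\begin{align*}
 \cL[\fh;i;\ft]&=(\fh,(q,i-1),\ft)+(\fh,(q,i-1)\boxplus\ft),\\
 \cJ[\fh;i;\ft]&=(\fh,(1,i),\ft)+(\fh\boxplus(1,i),\ft),\\
 \cH[\fh;i;\ft]&=\cJ[\fh;i;\fg*\ft].
\end{align*}
\item A \emph{double symbol} $\sigma=[\fh;i;\fm;j;\ft]$ consists of three tuples and two residues such that $\fm\neq\emptyset$ or $i\neq j$. Its head is $\fh$, and its weight is $\wt(\fh)+\wt(\fm)+\wt(\ft)+2q$. We set
\[
 \cQ(\sigma)=\cL\bigl[\fh;i;\cH[\fm;j;\ft]\bigr]-\cH\bigl[\fh;i;\cL[\fm;j;\ft]\bigr].
\]
\end{enumerate}
\end{definition}

For $N=1$ the elements $\cQ(\sigma)$ are the quadruple-carry relations of \cite{HHLL2026}, and the notation $\cL,\cH$ follows \cite{Hu2026b}. Double symbols with $\fm=\emptyset$ exist only for $N>1$.

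\begin{theorem}\label{thm:main}
For every $N$ prime to $p$ and every $w\geq0$:
\begin{enumerate}
\item $\dim_k\cZ_w=a_w+b_w$;
\item the kernel $\sR_w$ of $\Li\colon\sS_w\to\Ci$ is spanned by the elements $\cQ(\sigma)$, where $\sigma$ runs over the double symbols of weight $w$. Hence the elements $T^{-1}\cQ(\sigma)$ span all $k$-linear relations among the $\zeta(\fs)$ of weight $w$.
\end{enumerate}
\end{theorem}

These relations have coefficients in $\Fp$. The theorem therefore holds over any subfield of $k$ for the values $\zeta(\fs)$, and over any subfield containing $\mu_N$ for the values \eqref{eq:cyc}. In particular, it gives all $\Fq$-linear relations among the alternating MZVs of a given weight.

\begin{corollary}\label{cor:threshold}
We have
\[
 \sum_{w\geq0}(\dim_k\sR_w)x^w=\frac{Nx^{2q}(N-1+x)}{(1-(N+1)x)\,F^2}.
\]
Thus for $N>1$, the cyclotomic MZVs of level $N$ and weight $w$ are linearly independent over $k$ if and only if $w<2q$. In weight $2q$ the space of relations has dimension $N(N-1)$.
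\end{corollary}

Our second result interpolates between Theorem~\ref{thm:main} and Theorem~\ref{thm:known}. It counts the relations whose coefficients are polynomials in $\theta$ of degree at most $m$.

\begin{theorem}\label{thm:bounded}
For all $w,m\geq0$,
\[
 \dim_k(\cZ_w+\theta\cZ_w+\cdots+\theta^m\cZ_w)=(m+1)a_w+\min(m+1,q)\,b_w .
\]
\end{theorem}

We now describe the method. Put $u=\theta-\theta^q$. The image of $\cL-u\cH$ consists of relations, called carry relations. At level one they are triangular for the (depth, lex)-order \cite{IKN2026}. That argument fails for $N>1$, since $\cH[\fh;i;\ft]$ may involve tuples of smaller depth than $\cL[\fh;i;\ft]$. Instead we regard $u$ as a coordinate on $\mathbb P^1$ and prove, by summation by parts, that the pencil $\cL-u\cH$ has the same rank at every point. Its cokernel is then a vector bundle whose space of global sections is $\cZ_w$. The two terms of Theorem~\ref{thm:main}(i) are the rank and the degree of this bundle. The passage from a pencil to a vector bundle is the geometric form of Kronecker's theory of pencils; compare \cite{MH1978}. Theorem~\ref{thm:known} is the only transcendence result that we use.

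Section~\ref{sec:formal} constructs $T$ and the relations. Section~\ref{sec:rank} studies the rank of the pencil. Section~\ref{sec:proof} proves the results stated above, and Section~\ref{sec:fixed} deduces the relations that already hold for truncated sums.

\section{From power sums to formal sums}\label{sec:formal}

\subsection{Formal nested sums}
Let $\Lambda$ be the ring of formal power series of bounded degree over $k$ in indeterminates $y_0,y_1,\ldots$. For an integer $m\geq0$, for $m\leq n\leq\infty$, and for $\fs=((s_1,i_1),\ldots,(s_r,i_r))$, put
\[
 M_{m,n}(\fs)=\sum_{\substack{n>d_1>\cdots>d_r\geq m\\ d_j\equiv i_j}}y_{d_1}^{s_1}\cdots y_{d_r}^{s_r},
 \qquad M_{m,n}(\emptyset)=1 .
\]
Comparing the largest summation indices gives
\[
 M_{m,n}(\fs)M_{m,n}(\ft)=M_{m,n}(\fs*\ft).
\]
The map $M=M_{0,\infty}\colon\sS\to\Lambda$ is injective, because distinct tuples give disjoint non-empty sets of monomials.

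Since $|l_d^{-1}|\leq1$ and $l_d^{-1}\to0$, the substitution $y_d\mapsto l_d^{-1}$ defines a ring homomorphism $\ev\colon\Lambda\to\Ci$. We have $\Si_{<d}=\ev\circ M_{0,d}$ and $\Li=\ev\circ M$.

\subsection{The transfer map}
At level one, the following map was constructed by Im, Kim and Ngo Dac \cite{IKN2026}, and Hu \cite[\S2]{Hu2026a} showed that it is an automorphism. We use the same recursion.

\begin{lemma}\label{lem:transfer}
There is a weight-preserving automorphism $T$ of $\sS$, defined over $\Fp$, such that $\rS_{<d}=\Si_{<d}\circ T$ for all $d\geq0$. In particular, $\zeta=\Li\circ T$ and $\cZ_w=\Li(\sS_w)$.
\end{lemma}
\begin{proof}
We use Carlitz's formula $\rS_d(1)=l_d^{-1}$ (see \cite{Thakur2004}) and a special case of H.-J.~Chen's product formula \cite{Chen2015}: for $w\geq2$ there are $\Delta_{w,j}\in\Fp$, independent of $d$, such that
\begin{equation}\label{eq:Chen}
 \rS_d(w)=\rS_d(w-1)\rS_d(1)-\sum_{0<j<w}\Delta_{w,j}\,\rS_d(w-j)\sum_{n<d}\rS_n(j).
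\end{equation}
By induction on $w$ we construct $T$ on $\sS_w$, together with elements $P_{w,t}\in\sS_{w-t}$ defined over $\Fp$, such that
\[
 \rS_d(w)=\sum_{t=1}^{w}l_d^{-t}\,\Si_{<d}(P_{w,t}),\qquad P_{w,w}=\emptyset .
\]
Start from $T\emptyset=\emptyset$ and $P_{1,1}=\emptyset$. For $j<w$, the sum $\sum_{n<d}\rS_n(j)$ equals $\sum_i\Si_{<d}(T(j,i))$. Hence \eqref{eq:Chen} and the harmonic product provide the $P_{w,t}$. For a tuple $((s,i),\ft)$ of weight $w$, put
\[
 T((s,i),\ft)=\sum_{t=1}^s\bigl((t,i),P_{s,t}*T\ft\bigr).
\]
Then $\rS_{<d}=\Si_{<d}\circ T$ on $\sS_w$. By induction, $T\fs-\fs$ involves only tuples whose sequence of exponents is lexicographically smaller than that of $\fs$. So $T$ is invertible.
\end{proof}

\subsection{Carry relations}
For $d\geq0$ define elements of $\Lambda$ by
\[
 g_d=M_{0,d}(\fg)=\sum_{n<d}y_n^{q-1},\qquad \eta_d=y_dg_d,\qquad \lambda_d=y_{d-1}^q,
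\]
where $\lambda_0=0$. Also put $g_\infty=M(\fg)$. Thakur's fundamental relation \cite{Thakur2009} says that
\begin{equation}\label{eq:fund}
 \ev(\lambda_d)=u\ev(\eta_d)\qquad(d\geq0).
\end{equation}
For $d\geq1$ this is the identity $u\ev(g_d)=l_d/l_{d-1}^q$, which follows by induction from $l_{d+1}/l_d^q-l_d/l_{d-1}^q=u/l_d^{q-1}$.

In the next two formulas, $d$ runs over integers congruent to $i$:
\begin{align}
 M_{m,n}(\cL[\fh;i;\ft])&=\sum_{m<d\leq n}M_{d,n}(\fh)\,\lambda_d\,M_{m,d}(\ft),\label{eq:ML}\\
 M_{m,n}(\cJ[\fh;i;\ft])&=\sum_{m\leq d<n}M_{d,n}(\fh)\,y_d\,M_{m,d}(\ft).\label{eq:MJ}
\end{align}
Indeed, in \eqref{eq:ML} the largest index of $\ft$ may equal $d-1$, and in \eqref{eq:MJ} the smallest index of $\fh$ may equal $d$. These cases give the $\boxplus$-terms of Definition~\ref{def:carry}. For $m=0$, replacing $\cJ$ by $\cH$ in \eqref{eq:MJ} replaces $y_d$ by $\eta_d$. Combining this with \eqref{eq:fund}, we obtain the \emph{carry relations}
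\begin{equation}\label{eq:carry}
 \Si_{<n}\bigl((u^{-1}\cL-\cH)[\fh;i;\ft]\bigr)=\one_{\fh=\emptyset}\,\one_{n\equiv i}\,\ev(\eta_n)\,\Si_{<n}(\ft).
\end{equation}
Here and below, $\Si_{<n}$ and $\Li$ are extended $k(u)$-linearly. Letting $n\to\infty$ gives $\Li\circ(u^{-1}\cL-\cH)=0$. These are binary relations in the sense of Todd \cite{Todd2018}. For $N=1$ they are the relations of \cite[\S4]{IKN2026}, and relations of the same kind are used at higher level in \cite{IKLNP1,IKLNP2}.

\begin{lemma}\label{lem:double}
For a double symbol $\sigma=[\fh;i;\fm;j;\ft]$, put
\begin{align*}
 \kappa(\sigma)&=\bigl[\cL[\fh;i;\fm];j;\ft\bigr]-\bigl[\fh;i;\cL[\fm;j;\ft]\bigr],\\
 \kappa'(\sigma)&=\bigl[\fh;i;\cH[\fm;j;\ft]\bigr]-\bigl[\cH[\fh;i;\fm];j;\ft\bigr]-\bigl[\cJ[\fh;i;\fm];j;\fg*\ft\bigr].
\end{align*}
Then
\[
 \cL\kappa(\sigma)=\cH\kappa'(\sigma)=0,\qquad \cH\kappa(\sigma)=\cL\kappa'(\sigma)=\cQ(\sigma),\qquad \Li(\cQ(\sigma))=0 .
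\]
\end{lemma}
\begin{proof}
For $\alpha,\beta\in\{\lambda,\eta\}$ put
\[
 \Sigma(\alpha,\beta)=\sum_{\substack{d\geq d'\geq0\\ d\equiv i,\ d'\equiv j}}M_{d,\infty}(\fh)\,\alpha_d\,M_{d',d}(\fm)\,\beta_{d'}\,M_{0,d'}(\ft).
\]
As $\fm\neq\emptyset$ or $i\neq j$, there is no contribution from $d=d'$. So the sum is the same whether we require $d\geq d'$ or $d>d'$. Applying \eqref{eq:ML} and \eqref{eq:MJ} twice, we find the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
 v & M(\cL v) & M(\cH v)\\ \hline
 \bigl[\cL[\fh;i;\fm];j;\ft\bigr] & \Sigma(\lambda,\lambda) & \Sigma(\lambda,\eta)\\
 \bigl[\fh;i;\cL[\fm;j;\ft]\bigr] & \Sigma(\lambda,\lambda) & \Sigma(\eta,\lambda)\\
 \bigl[\fh;i;\cH[\fm;j;\ft]\bigr] & \Sigma(\lambda,\eta) & \Sigma(\eta,\eta)\\
 \bigl[\cH[\fh;i;\fm];j;\ft\bigr]+\bigl[\cJ[\fh;i;\fm];j;\fg*\ft\bigr] & \Sigma(\eta,\lambda) & \Sigma(\eta,\eta)
\end{array}
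\]
The last row uses $g_d=M_{d',d}(\fg)+g_{d'}$. In particular, $M(\cQ(\sigma))=\Sigma(\lambda,\eta)-\Sigma(\eta,\lambda)$, which is killed by $\ev$ because of \eqref{eq:fund}. The other identities follow from the table and the injectivity of $M$.
\end{proof}

\section{The rank of the carry relations}\label{sec:rank}
This section is purely algebraic. Its aim is the following bound.

\begin{theorem}\label{thm:fibre}
For every non-zero $(\alpha,\beta)\in k^2$, the cokernel of $\alpha\cL-\beta\cH\colon\sW_w\to\sS_w$ has dimension at most $a_w$.
\end{theorem}

\subsection{The case $\beta=0$}
Call a tuple \emph{normal} if all its exponents are at most $q$, and every letter with exponent $q$ is immediately followed by a letter with the same residue. Call it \emph{$j$-normal} if the same conditions hold, except that the last letter is also allowed to be $(q,j-1)$.

A normal tuple is uniquely a concatenation of blocks $((q,i),\ldots,(q,i),(s,i))$ with $s<q$, where $(q,i)$ occurs zero or more times. A $j$-normal tuple is a normal tuple followed by zero or more copies of $(q,j-1)$. The generating functions of normal and of $j$-normal tuples are therefore
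\[
 \Bigl(1-\frac{N(x+\cdots+x^{q-1})}{1-x^q}\Bigr)^{-1}=\frac{1-x^q}{F}
 \qquad\text{and}\qquad \frac1F .
\]

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item The cokernel of $\cL$ is spanned by the normal tuples. In particular, Theorem~\ref{thm:fibre} holds for $\beta=0$.
\item The kernel of $\cL$ is spanned by the elements $\kappa(\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A tuple $\fs$ that is not normal has at least one of two forms.
\begin{itemize}
\item $\fs=(\fh,(q+s,i-1),\ft)$ with $s\geq1$. Put $\fm=((s,i-1),\ft)$. Then $\cL[\fh;i;\fm]$ is the sum of $\fs$ and a tuple of larger depth.
\item $\fs=(\fh,(q,i-1),\fm)$, where $\fm$ is empty or begins with a residue other than $i-1$. Then $\cL[\fh;i;\fm]=\fs$.
\end{itemize}
Descending induction on the depth proves (i).

If $\fs$ is not $j$-normal, the symbol above can be chosen with $\fm\neq\emptyset$ or $i\neq j$. So $\sS$ is spanned by the $j$-normal tuples and the elements $\cL[\fh;i;\fm]$ with $\fm\neq\emptyset$ or $i\neq j$. Modulo the $\kappa(\sigma)$, each corresponding element $[\cL[\fh;i;\fm];j;\ft]$ is a combination of symbols with head $\fh$, which has smaller weight. By induction on the weight of the head, the quotient of $\sW_w$ by the $\kappa(\sigma)$ is spanned by the symbols $[\fs;j;\ft]$ in which $\fs$ is $j$-normal. These symbols have the generating function
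\begin{equation}\label{eq:rankL}
 \frac{Nx^q}{(1-\nu)F}=\frac1{1-\nu}-\frac{1-x^q}{F}.
\end{equation}
So the quotient has dimension at most $\dim\sS_w-a_w$. The map $\cL$ factors through it by Lemma~\ref{lem:double}, and has rank at least $\dim\sS_w-a_w$ by (i). Hence $\cL$ is injective on the quotient.
\end{proof}

\subsection{The case $\beta\neq0$}
Fix $c\in k$. We identify $\sS$ with $M(\sS)$, and write $\sim$ for congruence modulo the image of $\cH-c\cL$. We allow $g_d$ to appear in the summands of a nested sum, and then treat the carry relations as summation by parts. This is a discrete version of the reduction of exact forms in iterated integrals \cite{KTChen1977}.

Let $y,G,X$ be variables of weights $1,q-1,q$. Let $\sV$ be the space of families $\phi=(\phi_i)_{i\in\ZN}$ with $\phi_i\in y\,k[G,y]$. For such a family and $d\geq0$, write $\phi(d)=\phi_{d\bmod N}(g_d,y_d)$. For $\psi\in k[G]$ and $\phi^1,\ldots,\phi^r\in\sV$, where $r\geq0$, put
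\[
 \langle\psi;\phi^1,\ldots,\phi^r\rangle=\psi(g_\infty)\sum_{d_1>\cdots>d_r\geq0}\phi^1(d_1)\cdots\phi^r(d_r).
\]
Substituting $g_d=g_m+M_{m,d}(\fg)$ and using induction on $r$, we find finitely many $P_t\in\sS$, independent of $m$ and $n$, such that
\begin{equation}\label{eq:expand}
 \psi(g_n)\sum_{n>d_1>\cdots>d_r\geq m}\phi^1(d_1)\cdots\phi^r(d_r)=\sum_{t\geq0} g_m^t\,M_{m,n}(P_t).
\end{equation}
In particular, the brackets $\langle\psi;\phi^1,\ldots,\phi^r\rangle$ lie in $\sS$. They span $\sS$, since every tuple is such a bracket.

Let $\sP$ be the algebra of families $\pi=(\pi_i)_{i\in\ZN}$ in $k[G,X]$ for which $\bar\pi=\pi_i(G,0)$ does not depend on $i$. It is generated by the constant family $G$ and the families $X_i$, where $X_i$ has the entry $X$ at $i$ and $0$ elsewhere. Define two algebra homomorphisms on $\sP$ by
\[
 \pi^-=\bigl(\pi_i(G,Gy)\bigr)_i,\qquad \pi^+=\bigl(\pi_{i+1}(G+y^{q-1},cy^q)\bigr)_i .
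\]
Both are congruent to $\bar\pi$ modulo $y$, so $\delta\pi=\pi^+-\pi^-$ lies in $\sV$.

\begin{lemma}\label{lem:parts}
If $\pi\in\sP$ has no constant term, then
\begin{equation}\label{eq:parts}
 \langle\psi;\ldots,\phi,\delta\pi,\phi',\ldots\rangle\sim
 \langle\psi;\ldots,\phi\pi^-,\phi',\ldots\rangle-\langle\psi;\ldots,\phi,\pi^+\phi',\ldots\rangle .
\end{equation}
When $\delta\pi$ is the first entry, the first term on the right means $\langle\psi\bar\pi;\phi',\ldots\rangle$. When $\delta\pi$ is the last entry, the second term is omitted.
\end{lemma}
\begin{proof}
For $\pi=G$ we have $(\delta\pi)(d)=g_{d+1}-g_d$, and \eqref{eq:parts} is an equality by telescoping.

Let $\pi=X_i$. Let $\Phi_d$ be $\psi(g_\infty)$ times the nested sum of the entries to the left of $\delta\pi$, taken over indices $\geq d$. Let $\Phi'_d$ be the nested sum of the entries to its right, taken over indices $<d$. By \eqref{eq:expand}, $\Phi_d\Phi'_d$ is a linear combination, independent of $d$, of products $M_{d,\infty}(\fh)M_{0,d}(\ft)$. So \eqref{eq:ML} and \eqref{eq:MJ} give
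\[
 \sum_{d\equiv i}\Phi_d\,\eta_d\,\Phi'_d\sim c\sum_{d\equiv i}\Phi_d\,\lambda_d\,\Phi'_d .
\]
We omit the entries that do not change. The left side is $\langle\phi,\pi^-,\phi'\rangle+\langle\phi\pi^-,\phi'\rangle$, and the right side is $\langle\phi,\pi^+,\phi'\rangle+\langle\phi,\pi^+\phi'\rangle$. This proves \eqref{eq:parts} for $X_i$, including the two boundary cases, since $\bar\pi=0$.

It remains to pass from $\pi$ and $\omega$ to their product. Applying \eqref{eq:parts} to $\langle\phi,\delta\pi,\delta\omega,\phi'\rangle$ in two ways gives
\[
 \langle\phi\pi^-,\delta\omega,\phi'\rangle-\langle\phi,\pi^+\delta\omega,\phi'\rangle
 \sim\langle\phi,\omega^-\delta\pi,\phi'\rangle-\langle\phi,\delta\pi,\omega^+\phi'\rangle .
\]
Since $\delta(\pi\omega)=\omega^-\delta\pi+\pi^+\delta\omega$, it follows that
\begin{align*}
 \langle\phi,\delta(\pi\omega),\phi'\rangle
 &\sim\langle\phi\pi^-,\delta\omega,\phi'\rangle+\langle\phi,\delta\pi,\omega^+\phi'\rangle\\
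 &\sim\langle\phi\pi^-\omega^-,\phi'\rangle-\langle\phi,\pi^+\omega^+\phi'\rangle .
\end{align*}
The same computation applies in the boundary cases, with the stated conventions.
\end{proof}

If the kernel of $\delta$ consisted of the constants, Lemma~\ref{lem:parts} would give the required bound directly. For $c\neq0$ the kernel is larger, and the next lemma controls it.

\begin{lemma}\label{lem:invariant}
There is a homogeneous $f\in k[G,X]\subset\sP$ without constant term such that:
\begin{enumerate}
\item $f^+=f^-$, and either $f=0$ or $\bar f\neq0$;
\item if $\pi\in\sP$ is homogeneous of weight $w>0$ and $\delta\pi\in f^-\sV$, then $\pi\in f\sP$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $c=0$, take $f=0$. The equation $\delta\pi=0$ reads $\pi_i(G,Gy)=\bar\pi(G+y^{q-1})$ for all $i$. Setting $G=0$ gives $\bar\pi=0$, and then $\pi=0$.

Now let $c\neq0$. The substitution $G=X=cz$ identifies the weight $w$ part of $k[G,X]$ with the space of $\varphi\in k[z]$ satisfying
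\begin{equation}\label{eq:window}
 \ord_0\varphi\geq\frac wq,\qquad \deg\varphi\leq\frac w{q-1}.
\end{equation}
Put $\rho(z)=(z+c^{-1})^q$. Suppose that $\pi\in\sP$ has weight $w$ and that $\pi_i$ corresponds to $\varphi_i$. After the substitution $G=cz$, $y=1$, the $i$th entries of $\pi^-$ and $\pi^+$ become
\begin{equation}\label{eq:dehom}
 \varphi_i(z)\qquad\text{and}\qquad (z+c^{-1})^{-w}\varphi_{i+1}(\rho(z)).
\end{equation}
It is enough to check this on $G$ and $X$, where it is immediate. The substitution is injective on polynomials in $G,y$ of a given weight.

The map $\rho$ permutes the finite field $\Fq(c)$. Let $n$ be the length of the cycle through $0$, and put $z_j=\rho^{-j}(0)$. Then $z_1=-c^{-1}$, $z_n=0$ and $n\geq2$, and
\begin{equation}\label{eq:rho}
 \rho(z)-z_j=(z-z_{j+1})^q .
\end{equation}
Put
\[
 e=q^n-1,\qquad \chi(z)=\prod_{j=1}^n(z-z_j)^{q^{j-1}} .
\]
We have $\ord_0\chi=(e+1)/q$ and $\deg\chi=e/(q-1)$. So $\chi$ corresponds to a polynomial $f$ of weight $e$ with $\bar f\neq0$. By \eqref{eq:rho}, $\chi(\rho(z))=(z-z_1)^e\chi(z)$. Hence $f^+=f^-$, which proves (i).

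Let $\pi$ be as in (ii). For every $i$, the two polynomials in \eqref{eq:dehom} are congruent modulo $\chi$. By \eqref{eq:rho}, the second one vanishes to order $q\ord_0\varphi_{i+1}-w$ at $z_1$, and to order $q\ord_{z_{j-1}}\varphi_{i+1}$ at $z_j$ for $2\leq j\leq n$.

As $w>0$, every $\varphi_i$ vanishes at $z_n=0$. The congruences at $z_n,\ldots,z_2$ then show in turn that every $\varphi_i$ vanishes at $z_{n-1},\ldots,z_1$. The congruence at $z_1$ now gives
\[
 \ord_0\varphi_i\geq\frac{w+1}{q}\qquad\text{for all }i .
\]
Using the congruences at $z_2,\ldots,z_n$ once more, in this order, we get $\ord_{z_j}\varphi_i\geq q^{j-1}$ for all $i$ and $1\leq j\leq n$. Thus $\chi$ divides $\varphi_i$, and $\varphi_i/\chi$ satisfies \eqref{eq:window} with $w-e$ in place of $w$. So $f$ divides every $\pi_i$. The quotients form an element of $\sP$ because $\bar f\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
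By Lemma~\ref{lem:L}, we may assume $\beta\neq0$ and take $c=\alpha/\beta$. Let $f$ be as in Lemma~\ref{lem:invariant}. Since $\delta f=0$, Lemma~\ref{lem:parts} moves a factor $\bar f$ of $\psi$, or a factor $f^-$ of an entry, one place to the right. At the right end, it shows that the bracket is congruent to $0$. Lemma~\ref{lem:parts} also shortens any bracket that has an entry in $\delta\sP$. By induction on $r$, the cokernel is therefore spanned by the brackets $\langle\psi;\phi^1,\ldots,\phi^r\rangle$ in which $\psi$ lies in a fixed graded complement of $\bar fk[G]$, and each $\phi^j$ lies in a fixed graded complement of $f^-\sV+\delta\sP$.

Let $\gamma$ be the Hilbert series of $k[G]/(\bar f)$. It is $1/(1-x^{q-1})$ if $f=0$, and $(1-x^e)/(1-x^{q-1})$ if $f\neq0$ has weight $e$. In both cases $\sV/f^-\sV$ and $\sP/f\sP$ have the Hilbert series
\[
 \gamma\nu\qquad\text{and}\qquad\gamma\Bigl(1+\frac{Nx^q}{1-x^q}\Bigr).
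\]
By Lemma~\ref{lem:invariant}, $\delta$ induces a map $\sP/f\sP\to\sV/f^-\sV$ with kernel $k$. Its cokernel has the Hilbert series
\[
 \gamma\nu-\gamma\Bigl(1+\frac{Nx^q}{1-x^q}\Bigr)+1=1-\frac{\gamma F}{1-x^q}.
\]
Choosing homogeneous bases of the two complements, we obtain a spanning set with the generating function
\[
 \gamma\sum_{r\geq0}\Bigl(1-\frac{\gamma F}{1-x^q}\Bigr)^r=\frac{1-x^q}{F}. \qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{The relations}
Let $\cO$ be the structure sheaf of the projective line over $k$ with function field $k(u)\subset\Ci$. Let $\cT\subset\cO$ be the ideal sheaf of the point $u=0$. It has degree $-1$, so $H^0(\cT)=H^1(\cT)=0$.

A finite-dimensional $k$-subspace $U$ of a $k(u)$-vector space generates a subsheaf of the corresponding constant sheaf, with stalk $\cO_zU$ at a point $z$. This subsheaf is coherent and torsion-free, hence a vector bundle. Let $\cE_w$ be the bundle generated by $\cZ_w\subset\Ci$.

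\begin{lemma}\label{lem:presentation}
The bundle $\cE_w$ has rank $a_w$, and the sequence
\begin{equation}\label{eq:presentation}
 \cT\otimes_k\sW_w\xrightarrow{\ u^{-1}\cL-\cH\ }\cO\otimes_k\sS_w\xrightarrow{\ \Li\ }\cE_w\longrightarrow0
\end{equation}
is exact.
\end{lemma}
\begin{proof}
The second map is surjective, and the composite is zero by \eqref{eq:carry}. On the fibre at $0$, the first map is $\cL$. On the fibre at a closed point $z\neq0$, including $z=\infty$, it is $z^{-1}\cL-\cH$. By Theorem~\ref{thm:fibre} and Nakayama's lemma, the stalk of its cokernel at any closed point is generated by $a_w$ elements. This stalk maps onto the stalk of $\cE_w$, which is free of rank at least $a_w$ by \eqref{eq:rank}. So the rank is $a_w$, and the map of stalks is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\overline{\sS}$ be the quotient of $\sS_w$ by the span of the $\cQ(\sigma)$. Let $\overline{\sW}$ be the quotient of $\sW_w$ by the span of the $\kappa(\sigma)$ and $\kappa'(\sigma)$. By Lemma~\ref{lem:double}, the maps in \eqref{eq:presentation} pass to these quotients.

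The induced map $\cL\colon\overline{\sW}\to\overline{\sS}$ is injective. Indeed, if $\cL v=\sum c_\sigma\cQ(\sigma)$, then $v-\sum c_\sigma\kappa'(\sigma)$ lies in $\ker\cL$, and Lemma~\ref{lem:L}(ii) applies. Consequently the first map in
\begin{equation}\label{eq:resolution}
 0\longrightarrow\cT\otimes_k\overline{\sW}\longrightarrow\cO\otimes_k\overline{\sS}\longrightarrow\cE_w\longrightarrow0
\end{equation}
is injective on the fibre at $0$, and hence injective as a map of sheaves. The rest of \eqref{eq:resolution} is exact by Lemma~\ref{lem:presentation}. Taking cohomology, we see that $\Li$ induces an isomorphism from $\overline{\sS}$ onto $H^0(\cE_w)\subset\Ci$. In particular, it is injective on $\overline{\sS}$.
\end{proof}

Comparing ranks and degrees in \eqref{eq:resolution}, we also obtain
\begin{equation}\label{eq:rkdeg}
 \dim\overline{\sW}=\deg\cE_w,\qquad \dim\cZ_w=\dim\overline{\sS}=a_w+\deg\cE_w .
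\end{equation}

\subsection{The dimensions}
It remains to compute the degree.

\begin{theorem}\label{thm:degree}
The bundle $\cE_w$ has degree $b_w$.
\end{theorem}

We work in the ring of sequences in $k(\theta)$ indexed by $d\geq0$. Put
\[
 \mathbf e_i=(\one_{d\equiv i})_d,\qquad \mathbf y=(l_d^{-1})_d,\qquad \mathbf g=(\ev(g_d))_d,\qquad \boldsymbol\eta=\mathbf y\mathbf g .
\]
Let $\cA_w$ be the bundle generated by the sequences $(\Si_{<d}(\fs))_d$ with $\wt(\fs)=w$, and let $\cB_w=\bigoplus_i\mathbf e_i\cA_w$. Both are zero for $w<0$. We have $\cA_w\subset\cB_w$, and the harmonic product gives $\mathbf g\cB_w\subset\cB_{w+q-1}$. Taking the limit as $d\to\infty$ defines a surjection $\cA_w\to\cE_w$. Taking the limit along each residue class defines a surjection $\cB_w\to\cE_w^{\oplus N}$.

For $N=1$ and at the generic point, the first sequence below amounts to Hu's recursion for fixed relations \cite[\S4]{Hu2026a}. To compute degrees we need exactness at every point.

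\begin{lemma}\label{lem:exact}
\begin{enumerate}
\item Multiplication by $\boldsymbol\eta$ gives exact sequences
\begin{gather*}
 0\longrightarrow\cT\otimes\cB_{w-q}\longrightarrow\cA_w\longrightarrow\cE_w\longrightarrow0,\\
 0\longrightarrow\cT\otimes\cB_{w-q}\longrightarrow\cB_w\longrightarrow\cE_w^{\oplus N}\longrightarrow0 .
\end{gather*}
\item For $w\geq1$, the bundle $\cA_w$ has a filtration with successive quotients $\cE_{w-s}^{\oplus N}$, $1\leq s\leq w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The kernel of $\cA_w\to\cE_w$ is the image in $\cA_w$ of the kernel of $\cO\otimes\sS_w\to\cE_w$. By Lemma~\ref{lem:presentation} and \eqref{eq:carry}, it equals $\boldsymbol\eta\,\cT\cB_{w-q}$. This subsheaf is stable under each $\mathbf e_i$. A local section $\sum_i\mathbf e_i\mathbf a_i$ of $\cB_w$, with $\mathbf a_i$ in $\cA_w$, has all its $N$ limits zero exactly when every $\mathbf a_i$ tends to zero. So $\cB_w\to\cE_w^{\oplus N}$ has the same kernel.

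Multiplication by $\boldsymbol\eta$ is injective on $\cB_{w-q}$. Indeed, $\ev(\eta_d)\neq0$ for $d\geq1$ by \eqref{eq:fund}, while a section of $\cB_{w-q}$ vanishes at $d=0$ if $w>q$ and is periodic if $w=q$.

(ii) Put $\cF^s=\sum_{t\geq s}\mathbf y^t\cB_{w-t}$. We have
\begin{equation}\label{eq:difference}
 \Si_{<d+1}((s,i),\ft)-\Si_{<d}((s,i),\ft)=\one_{d\equiv i}\,l_d^{-s}\,\Si_{<d}(\ft),
\end{equation}
and the sections of $\cA_w$ vanish at $d=0$. So the difference operator is an isomorphism $\cA_w\to\cF^1$.

Dividing by $\mathbf y^s$ and taking the $N$ limits defines a surjection $\cF^s\to\cE_{w-s}^{\oplus N}$. It kills $\cF^{s+1}$, since $\mathbf y$ tends to $0$. By (i), its kernel is
\[
 \cF^{s+1}+\mathbf y^s\boldsymbol\eta\,\cT\cB_{w-s-q}.
\]
As $\cT\subset\cO$ and $\boldsymbol\eta=\mathbf y\mathbf g$, the second summand lies in $\mathbf y^{s+1}\cB_{w-s-1}$. Hence the kernel is $\cF^{s+1}$. Finally, $\cF^{w+1}=0$.
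\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
For a vector bundle $\cF$, put $\ch\cF=\rk\cF+\varepsilon\deg\cF\in\bbZ[\varepsilon]/(\varepsilon^2)$. This is additive in exact sequences, and $\ch(\cT\otimes\cF)=(1-\varepsilon)\ch\cF$. Let $E=\sum_w\ch(\cE_w)x^w$, and define $A$ and $B$ from $\cA_w$ and $\cB_w$ in the same way. Put $\tau=(1-\varepsilon)x^q$. Since $\cA_0\cong\cO$, Lemma~\ref{lem:exact} gives
\[
 A=E+\tau B,\qquad B=NE+\tau B,\qquad A=1+\nu E .
\]
Eliminating $A$ and $B$, we find
\[
 \frac1E=1-\nu+\frac{N\tau}{1-\tau}=\frac{F}{1-x^q}-\varepsilon\,\frac{Nx^q}{(1-x^q)^2}.
\]
Therefore
\[
 E=\frac{1-x^q}{F}+\varepsilon\,\frac{Nx^q}{F^2},
\]
and the theorem follows from \eqref{eq:ab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:threshold}]
The dimension formula follows from \eqref{eq:rkdeg} and Theorem~\ref{thm:degree}. By \eqref{eq:rankL}, the generating function of $\dim\sR_w=\dim\sS_w-a_w-b_w$ is
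\[
 \frac{Nx^q}{(1-\nu)F}-\frac{Nx^q}{F^2}=\frac{Nx^{2q}(N-1+\nu)}{(1-\nu)F^2}=\frac{Nx^{2q}(N-1+x)}{(1-(N+1)x)F^2}.
\]
The series $1/F$ has non-negative coefficients. So for $N>1$ the coefficient of $x^w$ is positive exactly when $w\geq2q$, and it equals $N(N-1)$ for $w=2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $n\geq0$, twist \eqref{eq:resolution} by the divisor $n\cdot\infty$, and take global sections. The twist of $\cT$ has degree $n-1$, so its $H^1$ vanishes. Hence
\begin{equation}\label{eq:un}
 \dim_k\sum_{t=0}^nu^t\cZ_w=(n+1)(a_w+b_w)-nb_w=(n+1)a_w+b_w .
\end{equation}
By Lemma~\ref{lem:presentation} and \eqref{eq:rank}, a basis of $k(u)\cZ_w$ over $k(u)$ stays independent over $k(\theta)$. Since $1,\theta,\ldots,\theta^{q-1}$ is a basis of $k(\theta)$ over $k(u)$, the sum $\sum_{j<q}\theta^jk(u)\cZ_w$ is direct.

The products $\theta^ju^t$ with $0\leq j<q$ and $j+qt\leq m$ form a basis of the polynomials in $\theta$ of degree at most $m$. Apply \eqref{eq:un} with $n=\lfloor(m-j)/q\rfloor$ for each $0\leq j\leq\min(m,q-1)$. There are $\min(m+1,q)$ such $j$, and the numbers $n+1$ add up to $m+1$. Summing gives the formula.
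\end{proof}

\section{Fixed relations}\label{sec:fixed}
Following Todd \cite{Todd2018}, we call $P\in\sS_w$ a \emph{fixed relation} if $\Si_{<d}(P)=0$ for all $d\geq0$. Let $\Fix_w$ be the $k$-vector space of fixed relations. By Lemma~\ref{lem:transfer}, $T^{-1}\Fix_w$ is the corresponding space for the sums $\rS_{<d}$. For $N=1$ and coefficients in $K$, the fixed relations were determined in \cite{Hu2026a}.

\begin{theorem}
The space $\Fix_w$ is spanned by the $\cQ(\sigma)$, where $\sigma$ runs over the double symbols of weight $w$ with non-empty head. Moreover,
\[
 \sum_{w\geq0}(\dim_k\Fix_w)x^w=\frac{N^2x^{2q+1}(N-1+x)}{(1-x)(1-(N+1)x)\,F^2}.
\]
\end{theorem}
\begin{proof}
We may assume $w\geq1$. If $\sigma$ has non-empty head, then so do all the symbols in $\kappa'(\sigma)$. Hence $\cQ(\sigma)=(\cL-u\cH)\kappa'(\sigma)$ is a fixed relation by \eqref{eq:carry}.

Let $\Fix_w^s$ be the subspace of fixed relations of the form
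\[
 P=\sum_{t\geq s}\sum_i\bigl((t,i),P_{t,i}\bigr).
\]
For such a $P$, formula \eqref{eq:difference} gives $\sum_{t\geq s}l_d^{s-t}\,\Si_{<d}(P_{t,i})=0$ whenever $d\equiv i$. Letting $d\to\infty$ shows that $P_{s,i}\in\sR_{w-s}$. Thus $P\mapsto(P_{s,i})_i$ embeds $\Fix_w^s/\Fix_w^{s+1}$ in $\sR_{w-s}^{\oplus N}$.

Let $\sigma$ be a double symbol of weight $w-s$, and let $\sigma'$ be obtained by placing the letter $(s,i)$ in front of its head. By Definition~\ref{def:carry}, $\cQ(\sigma')-((s,i),\cQ(\sigma))$ involves only tuples with first exponent $s+1$. By Theorem~\ref{thm:main}(ii), the images of these $\cQ(\sigma')$ span $\sR_{w-s}^{\oplus N}$. This proves the first assertion, and shows that
\[
 \dim\Fix_w=N\sum_{s=1}^w\dim\sR_{w-s}.
\]
The generating function now follows from Corollary~\ref{cor:threshold}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCM2023}
C.-Y. Chang, Y.-T. Chen and Y. Mishiba, \emph{On Thakur's basis conjecture for multiple zeta values in positive characteristic}, Forum Math. Pi \textbf{11} (2023), e26.

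\bibitem{Chen2015}
H.-J. Chen, \emph{On shuffle of double zeta values over $\mathbb F_q[t]$}, J. Number Theory \textbf{148} (2015), 153--163.

\bibitem{KTChen1977}
K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem{DG2005}
P. Deligne and A. B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 1--56.

\bibitem{Harada2021}
R. Harada, \emph{Alternating multizeta values in positive characteristic}, Math. Z. \textbf{298} (2021), 1263--1291.

\bibitem{Hu2026a}
J. Hu, \emph{Todd's relation conjecture and binary relations for multiple zeta values in positive characteristic}, arXiv:2609.08263.

\bibitem{Hu2026b}
J. Hu, \emph{On the $\mathbb F_q$-linear relations among multiple zeta values in positive characteristic}, arXiv:2611.23413.

\bibitem{HHLL2026}
J. Hu, H. Huang, L. Lai and K. Li, \emph{$\mathbb F_q$-linear relations among Thakur's multiple zeta values in positive characteristic}, arXiv:2608.26636.

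\bibitem{IKLNP1}
B.-H. Im, H. Kim, K. N. Le, T. Ngo Dac and L. H. Pham, \emph{Zagier--Hoffman's conjectures in positive characteristic}, Forum Math. Pi \textbf{12} (2024), e18.

\bibitem{IKLNP2}
B.-H. Im, H. Kim, K. N. Le, T. Ngo Dac and L. H. Pham, \emph{Zagier--Hoffman's conjectures in positive characteristic II}, arXiv:2402.11539.

\bibitem{IKN2026}
B.-H. Im, H. Kim and T. Ngo Dac, \emph{The threshold for linear independence of multiple zeta values in positive characteristic}, arXiv:2604.25451.

\bibitem{MH1978}
C. Martin and R. Hermann, \emph{Applications of algebraic geometry to systems theory: the McMillan degree and Kronecker indices of transfer functions as topological and holomorphic system invariants}, SIAM J. Control Optim. \textbf{16} (1978), 743--755.

\bibitem{Thakur2004}
D. S. Thakur, \emph{Function Field Arithmetic}, World Scientific, 2004.

\bibitem{Thakur2009}
D. S. Thakur, \emph{Relations between multizeta values for $\mathbb F_q[t]$}, Int. Math. Res. Not. (2009), no.~12, 2318--2346.

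\bibitem{Todd2018}
G. Todd, \emph{A conjectural characterization for $\mathbb F_q(t)$-linear relations between multizeta values}, J. Number Theory \textbf{187} (2018), 264--287.

\end{thebibliography}

\end{document}
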